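# A short proof of the kinetic description of scalar conservation laws with Markov data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezakhanlou proved that the entropy solution of $\rho_t=H(x,t,\rho)_x$ with suitable Markov initial data remains Markov, with a generator governed by a kinetic equation. We prove both of his main theorems by one short argument. The potential of $\rho$ is the upper envelope of a Markov sequence of elementary solutions, so its distribution function is a survival probability. The kinetic equation says that two generators have zero curvature. Convexity implies that they still have zero curvature after killing. The survival probability is therefore independent of the path along which it is computed.

## 1. Statements and background

Let $S=\mathbb R\times[0,T]$, write $p=(x,t)$, and fix $o=(a,0)$. We study

$$\rho_t=H(x,t,\rho)_x,\tag{1}$$

with $H$ convex in $\rho$. Entropy solutions are taken right-continuous in $x$. Put

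$$v(p,\rho_-,\rho_+)=\frac{H(p,\rho_+)-H(p,\rho_-)}{\rho_+-\rho_-},\qquad v(p,\rho,\rho)=H_\rho(p,\rho).$$

For two kernels $k^1,k^2$ supported on $y<z$, let $\lambda^i(y)=\int k^i(y,z)\,dz$ and $(k^i*k^j)(y,z)=\int k^i(y,w)k^j(w,z)\,dw$. The collision operator is

$$Q(k)=k^1*k^2-k^2*k^1-k^1\,[\lambda^2(z)-\lambda^2(y)]+k^2\,[\lambda^1(z)-\lambda^1(y)].$$

A *staircase* is a path in $S$ that starts at $o$ and consists of finitely many rightward and upward segments. We parametrize it by arc length. The index $1$ always refers to horizontal segments and the index $2$ to vertical ones.

### 1.1 Piecewise-deterministic data

Let $I=[P_-,P_+]$. As in Hypothesis 1.1 of [R], assume the following.

**(A1)** $H\in C^2(S\times I)$ is convex and strictly increasing in $\rho$.

**(A2)** $b\le0$ is a bounded $C^1$ solution of

$$b_t+H_xb_\rho-H_\rho b_x=H_{\rho\rho}b^2+2H_{\rho x}b+H_{xx}.\tag{2}$$

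Put $b^1=b$, $b^2=H_x+bH_\rho$ and $b^i_\pm=b^i(p,\rho_\pm)$.

**(A3)** $f(p,\rho_-,\rho_+)$ is continuous on $S\times\{P_-\le\rho_-\le\rho_+\le P_+\}$ and $C^1$ in the interior. It is positive for $P_-<\rho_-<\rho_+<P_+$, and it vanishes if $\rho_-=P_-$ or $\rho_+=P_+$. With $f^1=f$ and $f^2=vf$, it solves the kinetic equation

$$f^1_t+b^2_-f^1_{\rho_-}+(b^2_+f^1)_{\rho_+}-f^2_x-b^1_-f^2_{\rho_-}-(b^1_+f^2)_{\rho_+}=Q(f).\tag{3}$$

This is equation (1.7) of [R] with its terms regrouped. Define

$$\mathcal A^i_p\psi(\rho)=b^i(p,\rho)\psi'(\rho)+\int_\rho^{P_+} f^i(p,\rho,\rho_+)\,[\psi(\rho_+)-\psi(\rho)]\,d\rho_+ .$$

We make two conventions of [R] explicit.

* *The speed of propagation is finite.* Section 2 of [R] uses bounded speed to pass from intervals to the half-line. We need only $H_\rho\le C(1+|x|)$.
* *Solutions and processes take values in $I$*, where $H$ is defined [R, Remark 1.2(iv)]. We stop a Markov path if it reaches $P_-$. For paths that remain in $I$ this changes nothing.

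**Theorem 1.** *Assume (A1)–(A3). Let $\rho$ be the entropy solution of (1) whose initial datum on $[a,\infty)$ is the Markov process with generator $\mathcal A^1_{x,0}$ started at $m_0\in I$.*

*(i) Along every staircase, $\rho$ is the Markov process started at $m_0$ with generator $\mathcal A^1_p$ on horizontal segments and $\mathcal A^2_p$ on vertical segments.*

*(ii) If probability measures $\ell_t$ solve $\dot\ell_t=\mathcal A^{2*}_{a,t}\ell_t$ weakly, with $\ell_0=\delta_{m_0}$, then $\rho(a,t)$ has law $\ell_t$.*

The initial datum on $x<a$ plays no role. The staircases "up, then right" and "right, then up" give the Markov properties in $x$ and in $t$. Thus Theorem 1 contains Theorem 1.1 of [R].

### 1.2 Concatenations of fundamental solutions

Now $H$ is defined for all real $\rho$ and for times in $[s_0,T]$, where $s_0<0$. Let $L(p,\eta)=\inf_\rho[\rho\eta+H(p,\rho)]$. Let $\mathcal W(p';p)$ be the supremum of $\int L(\xi,t,\dot\xi)\,dt$ over paths from $p'$ to $p$. Put

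$$W(p,y)=\mathcal W((y,s_0);p),\qquad M(p,y)=\partial_x^+W(p,y),$$

$$\hat v(p,y,z)=v\big(p,M(p,y),M(p,z)\big).\tag{4}$$

The following assumptions are contained in those of Theorem 1.2 of [R].

**(B1)** $H$ and $L$ are $C^2$, and $L$ is strictly concave in $\eta$. For some positive constants,

$$c_2\eta^2-c_0\le -L\le c_0+c_1\eta^2,\qquad c_2|\eta|-c_0\le|L_\eta|\le c_0+c_1|\eta|,\qquad |H_x|\le c_1 .$$

**(B2)** $g(p,y,z)\ge0$ is supported on $y_-\le y\le z\le y_+$. It is continuous there and $C^1$ in $p$. With $g^1=g$ and $g^2=\hat vg$, for all $y<z$,

$$g^1_t-g^2_x=Q(g)\quad\text{as distributions in }p.\tag{5}$$

**(B3)** $H_\rho(a,t,\rho)>0$ whenever $M(a,t,y_-)\le\rho\le M(a,t,y_+)$.

Put $\mathcal B^i_p\psi(y)=\int g^i(p,y,z)[\psi(z)-\psi(y)]\,dz$.

**Theorem 2** ([R, Theorem 1.2]). *Assume (B1)–(B3). Let $\mathbf y_0(x)=y_0$ for $x\le a$, and let $\mathbf y_0$ be Markov with generator $\mathcal B^1_{x,0}$ for $x\ge a$. Then the entropy solution with datum $M(x,0,\mathbf y_0(x))$ satisfies*

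$$\rho(x,t)=M(x,t,\mathbf y_t(x)),\qquad x\ge a,$$

*where $\mathbf y_t$ is Markov with generator $\mathcal B^1_{x,t}$. The law of $\mathbf y_t(a)$ is the solution of $\dot\ell_t=\mathcal B^{2*}_{a,t}\ell_t$ with $\ell_0=\delta_{y_0}$.*

### 1.3 Earlier work and what is new

The first exact results, for Burgers' equation, are due to Groeneboom [G] and Bertoin [B]. For $H=H(\rho)$, Menon and Srinivasan [MS] proved that the Markov property in $x$ is preserved. They also derived the kinetic equation formally and identified it as a Lax equation; see [M] for its zero-curvature form. Kaspar and Rezakhanlou proved that the equation gives the true law, first for pure-jump data [KR1] and then with drift [KR2].

For $H$ depending on $(x,t)$, the only proof I know is that of [R], which follows the method of [KR1, KR2]. It builds a system of colliding shocks on an interval, with random injection at one end. It justifies a forward equation on the union of all $n$-particle configuration spaces. It then matches an eleven-term expression for the derivative of the candidate density against transport and boundary terms. Two steps are deferred to [KR1, KR2].

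The new contribution here is the proof. Its key point is that **killing at a barrier preserves zero curvature** (Step 2 in Section 3). The proof uses no particle system, random boundary condition or $n$-particle density. Collisions enter only through one inequality between three elementary solutions. Theorems 1 and 2 both follow from a single statement, Theorem 4, whose proof is in Sections 2 and 3. Sections 4 and 5 check its hypotheses.

Several ingredients have precedents. Envelopes of labelled solutions appear in [R, OR]. Barrier probabilities are classical for Burgers' equation [G]. Step 1 in Section 3 is, after a Fourier transform in the height, the spectral parameter of [MS, M].

No result of these papers is used. We quote only classical deterministic facts, stated where they are needed. As in [R], solutions of the kinetic equations are assumed to be given. We do not revisit the extension to unbounded labels, which [R] deduces from Theorem 2.

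## 2. Zero curvature

Let $A(p),B(p)$ be uniformly bounded, strongly continuous families of operators on a Banach space. We let them act on the right, as generators act on measures. Along a path $\gamma$ of rightward and upward segments, put $\Gamma(s)=A(\gamma(s))$ on horizontal segments and $\Gamma(s)=B(\gamma(s))$ on vertical ones. The *propagator* solves $U'=U\Gamma$ and is given by

$$\mu U_\gamma=\sum_{n\ge0}\int_{s_1<\dots<s_n}\mu\,\Gamma(s_1)\cdots\Gamma(s_n)\,ds .$$

By dominated convergence, propagators converge strongly when the generators converge strongly and boundedly.

Call $(A,B)$ *flat* if $A_t-B_x=[A,B]$ in distributions when applied to each vector. The next lemma is classical for smooth coefficients.

**Lemma 3.** *If $(A,B)$ is flat in a rectangle, the two boundary paths from its lower left corner to its upper right corner have the same propagator.*

*Proof.* First let $A,B$ be smooth but not necessarily flat, and put $K=A_t-B_x-[A,B]$. Consider the path that goes up the left side to height $t$, then across, then up the right side. Split its propagator at $(x,t)$ as $U(t)=V(x,t)Z(x,t)$. Since $V_x=VA$ and $Z_x=-AZ$,

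$$\partial_x\big[(V_t-VB)Z\big]=VKZ .$$

The bracket vanishes on the left side, where $V_t=VB$. It equals $U'(t)$ on the right side, where $Z_t=-BZ$. Hence the two propagators differ by $\iint VKZ\,dx\,dt$.

Now mollify a flat pair, working on a slightly smaller rectangle. Then $K^\varepsilon=[A,B]^\varepsilon-[A^\varepsilon,B^\varepsilon]$ tends to $0$ strongly and boundedly, while $V^\varepsilon$ and $Z^\varepsilon$ converge strongly and boundedly. This proves the claim on the smaller rectangle. Let that rectangle increase to the given one. ∎

## 3. The envelope theorem

Let $J$ be an interval of *labels*. Let $W:S\times J\to\mathbb R$ be continuous and locally Lipschitz in $p$, and put $D_{yz}=W(\cdot,z)-W(\cdot,y)$. A *sheet* is a pair $\sigma=(y,c)\in J\times\mathbb R$. Its height at $p$ is

$$\sigma(p)=c+W(p,y).$$

The model case is $W=xy+tH(y)$, in which the sheets are planes.

Let $\hat v(p,y,z)$ and $g(p,y,z)\ge0$ be Borel functions defined for $y<z$. Put $g^1=g$ and $g^2=\hat vg$. We assume:

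**(S1)** For $y<z$, we have $\partial_xD_{yz}\ge0$ and $\partial_tD_{yz}=\hat v\,\partial_xD_{yz}$ almost everywhere. Also $|\hat v|\le C(1+|x|)$.

**(S2)** If three sheets satisfy $\sigma_2\le\max(\sigma_1,\sigma_3)$ on a horizontal line, they satisfy it at all later times.

**(S3)** For $y<z$, the $g^i$ are continuous in $p$ and solve (5). For $p$ in a compact set, they are bounded and vanish for $(y,z)$ outside a bounded set.

Call a staircase $\gamma$ *admissible* if, on each of its vertical segments, $\hat v\ge0$ and every $D_{yz}$ is nondecreasing. Every $D_{yz}$ is then nondecreasing along all of $\gamma$.

**The sheet process.** Fix $y_0\in J$. Along an admissible $\gamma$, run the jump process of labels that starts at $y_0$ and has rates $g^i$. Turn it into a process of sheets by keeping the height continuous. Thus a jump at $p$ from label $y$ to label $z$ replaces $\sigma=(y,c)$ by

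$$\sigma^{p,z}=(z,\;c-D_{yz}(p)).$$

We take the initial $c$ to be an independent standard normal variable, only so that it has a density. Let $h_\gamma(s)$ be the height of the current sheet at $\gamma(s)$.

We need two order properties. Both come from the identity $\sigma^{p,z}-\sigma=D_{yz}-D_{yz}(p)$.

**(O1)** *$h_\gamma(s)$ is the largest height at $\gamma(s)$ among all sheets visited along $\gamma$, before or after $s$.*

Indeed, the difference of two consecutive sheets is nondecreasing along $\gamma$ and vanishes at the jump between them.

**(O2)** *For each compact subset of $S$ there is $R_0$ such that $\sigma^{p,z}\le\sigma$ on that subset whenever $p$ has abscissa at least $R_0$.*

Indeed, in the coordinate $\tilde x=\int_0^x(1+|\xi|)^{-1}d\xi$, (S1) gives $|\partial_tD_{yz}|\le C\partial_{\tilde x}D_{yz}$. So $D_{yz}(q)\le D_{yz}(p)$ as soon as $\tilde x(p)-\tilde x(q)\ge CT$.

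Let $\sigma_0,\sigma_1,\dots$ be the sheets visited along the initial half-line $[a,\infty)\times\{0\}$, and define their envelope

$$u=\sup_n\sigma_n .$$

By (O2), $u$ is locally a maximum of finitely many sheets.

**Theorem 4.** *Assume (S1)–(S3). For every admissible staircase $\gamma$, the processes $u\circ\gamma$ and $h_\gamma$ have the same law.*

*Proof.* **Step 1: the generators of the sheet process are flat.** These generators are

$$\mathcal L^i_pF(\sigma)=\int g^i(p,y,z)\,\Delta_z\,dz,\qquad \Delta_z=F(\sigma^{p,z})-F(\sigma).$$

They act on the right on the Banach space of finite signed measures that are absolutely continuous with respect to $(\delta_{y_0}+dy)\otimes dc$. This $L^1$ space contains the law $\mu_0$ of the initial sheet. By (S3) and the continuity of translations in $L^1(dc)$, the $\mathcal L^i_p$ are locally bounded and strongly continuous in $p$.

Since $(\sigma^{p,w})^{p,z}=\sigma^{p,z}$, we have

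$$\mathcal L^1\mathcal L^2F(\sigma)=\int\big[(g^1*g^2)(y,z)-g^1(y,z)\lambda^2(z)-\lambda^1(y)g^2(y,z)\big]\Delta_z\,dz .$$

Subtracting the same formula with the indices exchanged gives

$$[\mathcal L^1,\mathcal L^2]F=\int Q(g)\,\Delta_z\,dz .$$

On the other hand, for $F\in C^1_c$, equation (5) gives

$$\partial_t(g^1\Delta_z)-\partial_x(g^2\Delta_z)=Q(g)\Delta_z-F_c(\sigma^{p,z})\,g\,\big(\partial_tD_{yz}-\hat v\,\partial_xD_{yz}\big).$$

The last term vanishes by (S1). Integrate in $z$, and then in $\sigma$ against any measure in our space. Since $C_c^1$ functions separate measures, $(\mathcal L^1,\mathcal L^2)$ is flat.

**Step 2: killing preserves flatness.** Fix finitely many points $q_j=\gamma(s_j)$ and real numbers $r_j$. Call a sheet *good* if $\sigma(q_j)\le r_j$ for all $j$. Let $\chi$ be multiplication by the indicator of the good sheets. It does not depend on $p$.

Choose $R$ to the right of $\gamma$, with $R\ge R_0$ in (O2) for the set $\{q_j\}$. Prolong $\gamma$ horizontally to its new endpoint $(R,\tau)$. Let $\gamma'$ be the path $o\to(R,0)\to(R,\tau)$. The region $\Omega$ between the two paths is a stack of rectangles, one for each vertical segment of $\gamma$.

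*Claim. Suppose three sheets $\sigma,\sigma',\sigma''$ with increasing labels have the same height at $p\in\Omega$. If $\sigma$ and $\sigma''$ are good, so is $\sigma'$.*

On the horizontal line through $p$, (S1) gives $\sigma'\le\sigma$ to the left of $p$ and $\sigma'\le\sigma''$ to the right. By (S2), $\sigma'\le\max(\sigma,\sigma'')$ at every $q_j$ whose time is at least that of $p$. From any earlier $q_j$, one reaches $p$ by following $\gamma$ and then moving right. The function $\sigma'-\sigma$ is nondecreasing on this route, so $\sigma'(q_j)\le\sigma(q_j)$. This proves the claim.

The claim says that two jumps at $p$ cannot lead from a good sheet to a good sheet through a bad one. In operator form,

$$\chi\mathcal L^i_p(1-\chi)\mathcal L^j_p\chi=0\qquad(p\in\Omega).$$

Therefore, in $\Omega$,

$$\partial_t(\chi\mathcal L^1\chi)-\partial_x(\chi\mathcal L^2\chi)=\chi[\mathcal L^1,\mathcal L^2]\chi=[\chi\mathcal L^1\chi,\ \chi\mathcal L^2\chi].$$

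Apply Lemma 3 to each rectangle of $\Omega$. The propagators of the pair $(\chi\mathcal L^1\chi,\chi\mathcal L^2\chi)$ then satisfy

$$\mu_0\chi U_\gamma=\mu_0\chi U_{\gamma'}.\tag{6}$$

**Step 3: compare total masses.** Along an admissible path, $\chi\mathcal L^i\chi$ generates the sheet process killed at its first bad sheet. So the mass on the left of (6) is the probability that all sheets visited along $\gamma$ are good. By (O1), this is

$$\mathbb P\big(h_\gamma(s_j)\le r_j\text{ for all }j\big).$$

After the horizontal part of $\gamma'$, the mass is the probability that all sheets visited along $[a,R]\times\{0\}$ are good. By (O2), this is

$$\mathbb P\big(u(q_j)\le r_j\text{ for all }j\big).$$

On the vertical part of $\gamma'$, (O2) shows that a jump from a good sheet lands on a good sheet. Hence $\chi\mathcal L^2\chi\mathbf 1=0$ there, whatever the sign of $g^2$, and the mass does not change. By (6), the two displayed probabilities are equal. ∎

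## 4. Proof of Theorem 1

The sheets will be the potentials of the smooth pieces of the solution. Labelling these pieces removes the drift and turns (3) into (5). Since $H$ and $b$ are given only on $I$, we first examine its endpoints.

**Step 1: $H_x(p,P_\pm)=0$.** Equation (3) has the form $\mathcal Vf=\kappa f+f^1*f^2-f^2*f^1$, where $\kappa$ is locally bounded and

$$\mathcal V=\partial_t-v\,\partial_x+(b^2_--vb^1_-)\partial_{\rho_-}+(b^2_+-vb^1_+)\partial_{\rho_+}.$$

On the diagonal $\rho_-=\rho_+$, the last two coefficients both equal $H_x$. So the $C^1$ field $\mathcal V$ is tangent to the diagonal, and trajectories starting off it never reach it.

Suppose $H_x(p_0,P)\ne0$ for an endpoint $P$ of $I$. We may take $p_0$ in the interior of $S$. Near $(p_0,P,P)$, along one of the fields $\pm\mathcal V$, both distances $|\rho_\pm-P|$ decrease at a rate bounded away from zero. For large $N$, the function

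$$\Phi=|p-p_0|+N\max_\pm|\rho_\pm-P|$$

then decreases at rate at least $1$.

Let $E=\{\Phi\le\delta\}$, with $\delta$ small. A trajectory from an interior point of $E$ stays in $E$. Within time $\delta$ one of $\rho_\pm$ reaches $P$, and there $f=0$. The convolutions at a point of $E$ involve only values of $f$ in $E$. Integrating along the trajectory gives $\sup_Ef\le C\delta\sup_Ef$, with $C$ independent of $\delta$. For small $\delta$ this contradicts the positivity of $f$.

**Step 2: labels and sheets.** Put $X^1=\partial_x+b^1\partial_\rho$ and $X^2=\partial_t+b^2\partial_\rho$. Equation (2) says exactly that $[X^1,X^2]=0$. Consider the characteristic field

$$\Xi=X^2-H_\rho X^1=\partial_t-H_\rho\partial_x+H_x\partial_\rho .$$

By Step 1 and the speed bound, its $C^1$ flow preserves $\mathbb R\times I$ and exists on all of $[0,T]$ in both time directions. Since $[\Xi,X^1]=(X^1H_\rho)X^1$, the flow carries $X^1$ to multiples of itself.

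Extend $b(\cdot,0,\cdot)$ to a bounded $C^1$ function on $\mathbb R^2$. Let $Y(x,0,\rho)$ be the value at $a$ of the solution of $d\rho/dx=b(x,0,\rho)$ through $(x,\rho)$. Extend $Y$ to $S\times I$ by making it constant along $\Xi$.

We have $X^1Y=0$ at time $0$, hence at all times. Since $\Xi Y=0$, also $X^2Y=0$. The gradient $(Y_x,Y_\rho)=(-b,1)Y_\rho$ never vanishes, because the flow is a diffeomorphism. By continuity $Y_\rho>0$.

For $y\in J=\mathbb R$, define $M(p,y)$ by inverting $Y(p,\cdot)$. Set $M=P_-$ below the range of $Y(p,\cdot)$ and $M=P_+$ above it. Then $M$ is locally Lipschitz, and nondecreasing in $y$. Where $P_-<M<P_+$,

$$M_x=b^1,\quad M_t=b^2,\quad M_y=1/Y_\rho,\quad (M_y)_x=b^1_\rho M_y,\quad (M_y)_t=b^2_\rho M_y .\tag{7}$$

The last two identities are the variational equations of the first two.

It follows that $M_t=H(p,M)_x$ where $P_-<M<P_+$. By Step 1, this also holds almost everywhere on $\{p:M(p,y)=P_\pm\}$. So there is $W(\cdot,y)\in C^{1,1}_{\rm loc}$ with

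$$W_x=M,\qquad W_t=H(p,M),\qquad W(o,y)=0 .$$

Define $\hat v$ by (4). Then (S1) holds. Every staircase is admissible, because $H$ is increasing.

For (S2), let $M_k$ be the slope of $\sigma_k$. Along a solution of $\dot\xi=-H_\rho(\xi,t,M_2)$, convexity gives

$$\frac d{dt}(\sigma_k-\sigma_2)=H(M_k)-H(M_2)-H_\rho(M_2)(M_k-M_2)\ge0,\qquad k=1,3 .$$

Following this curve backward from any later point to the given line proves (S2).

**Step 3: the rates.** For $y<z$ define

$$g(p,y,z)=\frac{f\big(p,M(p,y),M(p,z)\big)}{Y_\rho\big(p,M(p,z)\big)}.$$

This is the kernel $f\,d\rho_+$ written in labels. It has the continuity, boundedness and support required in (S3).

Fix $y<z$. Where $g>0$, the chain rule and (7) show that $g^1_t-g^2_x$ is $M_y(p,z)$ times the left side of (3). A change of variable in the integrals gives $Q(g)=M_y(p,z)\,Q(f)$. So (5) holds where $g>0$.

Where $g=0$, either $M(p,y)=P_-$ or $M(p,z)=P_+$. Then $g(p,y,\cdot)$ or $g(p,\cdot,z)$ vanishes identically, so $Q(g)=0$. To join the two regions, note that $g_\varepsilon=(g-\varepsilon)^+$ satisfies

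$$(g_\varepsilon)_t-(\hat vg_\varepsilon)_x=\big(Q(g)+\varepsilon\hat v_x\big)\mathbf 1_{g>\varepsilon}.$$

As $\hat v$ is locally Lipschitz, letting $\varepsilon\to0$ gives (5). Thus (S3) holds.

Take $y_0=Y(o,m_0)=m_0$, and let $\mathbf y(s)$ be the label process along a staircase $\gamma$. By Step 1, $b^1,b^2\le0$ at $P_\pm$. Hence both ends of the interval $[Y(p,P_-),Y(p,P_+)]$ are nondecreasing along $\gamma$, and the label never lies above this interval. While the label lies in it, $M(\gamma(s),\mathbf y(s))$ has drift $b^i$ and jump rates $f^i$. Once the lower end reaches the label, $M$ stays at $P_-$. So $M(\gamma(s),\mathbf y(s))$ is the Markov process described in Theorem 1(i).

**Step 4: $\rho=\partial_x^+u$ on $x\ge a$.** We use two classical facts [D, K].

* For convex $H$, a bounded weak solution of (1) with $\rho_x$ locally bounded below is an entropy solution. This is Oleinik's condition.
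* Two entropy solutions satisfy Kruzhkov's inequality
$$|\rho-\tilde\rho|_t\le\big[\operatorname{sgn}(\rho-\tilde\rho)\,(H(p,\rho)-H(p,\tilde\rho))\big]_x .$$

Locally, $u$ is a finite maximum of $C^{1,1}$ solutions of $u_t=H(p,u_x)$. So $u$ is locally semiconvex and solves this equation almost everywhere. By the first fact, $\tilde\rho=\partial_x^+u$ is an entropy solution. By (O1) and Step 3, we may realize the given initial datum on $[a,\infty)$ as $\tilde\rho(\cdot,0)$.

Since $H$ is increasing, the flux in Kruzhkov's inequality is $|H(p,\rho)-H(p,\tilde\rho)|$. Integrate the inequality over $a<x<\xi(t)$, where $\dot\xi=-H_\rho(\xi,t,P_+)$ and $\xi(T)$ is arbitrarily large. Both boundary terms are nonpositive, so $\rho=\tilde\rho$.

**Step 5: conclusion.** The right derivative of a finite maximum is the largest derivative among the functions attaining it. Since $H$ is increasing, this gives $\partial_t^+u=H(p,\rho)$.

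Thus $\rho(\gamma(s))$ is the right derivative of $u\circ\gamma$ on horizontal segments. On vertical segments it is $H(\gamma(s),\cdot)^{-1}$ applied to that derivative. To include the last point of $\gamma$, prolong $\gamma$ horizontally. The same recipe applied to $h_\gamma$ gives $M(\gamma(s),\mathbf y(s))$. Theorem 4 now proves (i).

For (ii), test the equation for $\ell_t$ against $\psi(Y(a,t,\rho))$, with $\psi\in C^1$. The transport terms cancel because $X^2Y=0$. So the image of $\ell_t$ under $Y(a,t,\cdot)$ solves the forward equation of the label process on $x=a$. Its rates are bounded, so the solution is unique by Gronwall's inequality. Applying $M(a,t,\cdot)$ and using (i) proves (ii). ∎

## 5. Proof of Theorem 2

If $y_0\notin J=[y_-,y_+]$, nothing jumps and the claim is trivial. Otherwise we apply Theorem 4 to the function $W$ of Section 1.2. We use the following classical consequences of (B1); see [CS, Chapter 6] and [D].

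* Maximizing paths exist. With momentum $\pi=L_\eta$, they solve $\dot\xi=-H_\rho$, $\dot\pi=H_x$.
* $W$ is locally Lipschitz and, locally uniformly, semiconvex in $x$. It solves $W_t=H(p,W_x)$ almost everywhere. The value $M(p,y)$ is the final momentum of some maximizer.
* The Lax–Oleinik operators $\mathcal T_{t',t}\phi(x)=\sup_{x'}[\phi(x')+\mathcal W((x',t');(x,t))]$ map $W(\cdot,t',y)$ to $W(\cdot,t,y)$. The entropy solution with datum $\phi'$ is $\partial_x\mathcal T_{0,t}\phi$.

**Verification of (S1).** Let $y<z$ and $x<x'$. A maximizer from $(y,s_0)$ to $(x',t)$ meets a maximizer from $(z,s_0)$ to $(x,t)$. Exchanging their tails gives $D_{yz}(x,t)\le D_{yz}(x',t)$. The identity $\partial_tD_{yz}=\hat v\,\partial_xD_{yz}$ follows from the equation for $W$.

At some time, a maximizer from $(y,s_0)$ to $(x,t)$ has velocity $(x-y)/(t-s_0)$. Also $|\dot\pi|\le c_1$. By (B1), $|M|\le C(1+|x|)$, and hence $|\hat v|\le C'(1+|x|)$.

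**Verification of (S2).** The operators $\mathcal T_{t',t}$ are monotone and commute with suprema and with adding constants. This gives (S2). It also gives $u(\cdot,t)=\mathcal T_{0,t}u(\cdot,0)$. By (O1) and (S1), $\partial_x^+u(\cdot,0)$ is the prescribed initial datum. Thus $\rho=\partial_x^+u$.

**Verification of (S3).** Only the continuity of $g^2$ in $p$ needs proof. Fix $y<z$. By semiconvexity, for each $t$ the function $g^2$ is right-continuous in $x$, and it is jointly continuous at $(x,t)$ for all but countably many $x$.

By (5), $g^2_x=g_t-Q(g)$ is locally bounded. So $g^2(\cdot,t)$ is locally Lipschitz, with uniform constants, for almost every $t$. The two continuity properties extend this bound to every $t$. This bound, together with joint continuity on a dense subset of each horizontal line, implies joint continuity everywhere.

**Admissibility.** For almost every $x$,

$$W(x,t,y)-W(x,0,y)=\int_0^tH\big(x,\theta,M(x,\theta,y)\big)\,d\theta .$$

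By right-continuity of $M$, this holds at $x=a$. By (B3), $\hat v>0$ on $x=a$ and every $D_{yz}(a,\cdot)$ is nondecreasing. So the staircase that goes up to $(a,t)$ and then right is admissible.

**Conclusion.** Apply Theorem 4 to this staircase and take right derivatives on its horizontal part. Then $\rho(\cdot,t)$ has the law of $M(\cdot,t,\mathbf y(\cdot))$, where $\mathbf y$ has generator $\mathcal B^1_{x,t}$. The law of $\mathbf y(a)$ is $\ell_t$, by uniqueness for a forward equation with bounded rates.

Finally, $y\mapsto M(p,y)$ is injective, because a maximizer is determined by its final position and momentum. So the identity $\rho(x,t)=M(x,t,\mathbf y_t(x))$ defines a process $\mathbf y_t$, and this process has the stated law. ∎
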